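\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\opd}{\bar\partial}
\newcommand{\we}{\wedge}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{oss}[lem]{Remark}

\title{Strong KT structures in six dimensions\\ from a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
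\maketitle

\noindent{\small\emph{Abstract.} A short proof is given of the theorem of Fino,
Parton and Salamon that describes the invariant strong KT structures on
6-dimensional nilmanifolds. The equation $\pd\opd\Om=0$ is replaced by its
trace, which on a nilpotent Lie algebra is an equality between lengths of
brackets. This equality forces the commutator ideal into a complex line, and
the structure equations follow. No normal forms or classification results are
used.}

\section*{Introduction}

A Hermitian manifold with fundamental 2-form $\Om$ carries a unique Hermitian
connection whose torsion is a 3-form \cite{Bis}. This 3-form is closed exactly
when $\pd\opd\Om=0$, and a non-K\"ahler metric with that property is called
\emph{strong KT}, or SKT. The invariant SKT structures on nilmanifolds of real
dimension 6 were determined by Fino, Parton and Salamon
\cite[Theorem~1.2]{FPS}. They found that the complex structure $J$ must have two
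independent closed invariant $(1,0)$-forms, and that the SKT condition is then
one real quadratic equation in which the metric does not appear. Their list of
four real Lie algebras and their study of the Iwasawa manifold both start from
this theorem.

The difficulty lies in reaching the structure equations. In \cite{FPS}, nine of
the fourteen coefficients of a general system are removed by a branching
calculation, refined by computer. Ugarte \cite{Uga} gave a second proof, which is
quick once all complex structures on 6-dimensional nilpotent Lie algebras have
been put in normal form. The normal forms are themselves obtained by eliminating
coefficients, partly in \cite{CFU}. A third route passes through two results
that hold for SKT nilpotent Lie algebras of any dimension: the centre is
$J$-invariant, by Enrietti, Fino and Vezzoni \cite{EFV}, and the algebra is at
most 2-step, by Arroyo and Nicolini \cite{AN}. The latter result uses the
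former, together with an induction on ideals of codimension 2 in which most of
the work concerns non-abelian ideals.

In this paper we prove the theorem without any of these results. After stating
it in \S1 and disposing of the easy half, we show in \S2 that an invariant SKT
metric satisfies
\begin{equation}\label{key}
\sum_{i<j}\big|[e_i,e_j]\big|^2=\big|[e_1,e_2]+[e_3,e_4]+[e_5,e_6]\big|^2
\end{equation}
for every orthonormal basis of the Lie algebra $\g$ with $e_{2k}=Je_{2k-1}$. The
reduction to the structure equations, carried out in \S3, uses nothing else
about the metric. It concerns the ideal $\fa=[\g,\g]+J[\g,\g]$, whose dimension
has to be shown to be at most 2. The alternative is dimension 4, and in that
case the Jacobi identity makes $\fa$ abelian. Taking $e_3,\dots,e_6$ in $\fa$,
one sees from \eqref{key} that $[e_1,e_2]$ is the only bracket left, which is
too few to generate $\fa$. The final section is not part of the proof, and
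recovers the list of real Lie algebras.

The closest earlier argument is in \cite[\S4]{AN}, and the idea of taking a trace
of the SKT equation so that nilpotency removes the indefinite terms comes from
there. Arroyo and Nicolini sum over the centre of an ideal of codimension 2, and
their lemma could also be used to exclude an abelian $\fa$ of dimension 4. The
contribution here is to sum over the whole algebra, and to show directly that no
non-abelian case arises. Sources for the other ingredients are indicated as they
occur, but everything needed is proved.

\section{Structure equations and metrics}

Let $M=\Gamma\backslash G$ be a nilmanifold, and let $\g$ be the real nilpotent
Lie algebra of $G$. Its descending central series is given by $\g^0=\g$ and
$\g^{k+1}=[\g^k,\g]$. An invariant complex structure on $M$ is an endomorphism
$J$ of $\g$ such that $J^2=-1$ and
\begin{equation}\label{int}
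[JX,JY]=[X,Y]+J[JX,Y]+J[X,JY].
\end{equation}
This equation says that the $i$-eigenspace $\g^{1,0}$ of $J$ is a subalgebra of
the complexification $\g_c$, or equivalently that the differential of a
$(1,0)$-form has no $(0,2)$ component. It is inherited by $J$-invariant ideals
and by the corresponding quotients. An invariant Hermitian metric is an inner
product on $\g$ for which $J$ is orthogonal, and its fundamental form is
determined by $\ip XY=\Om(X,JY)$.

\begin{defi}
The metric is \emph{SKT} if $\pd\opd\Om=0$ and $d\Om\ne0$.
\end{defi}

Given $(1,0)$-forms $\al^j$, we abbreviate $\al^j\we\overline{\al^k}$ to
$\al^{j\bar k}$, and likewise for other products.

\begin{teo}[Fino, Parton, Salamon]\label{main}
Let $J$ be an invariant complex structure on a nilmanifold of real dimension 6.
If one invariant Hermitian metric is SKT, then all of them are. This happens if
and only if there is a basis $(\al^j)$ of invariant $(1,0)$-forms with
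\begin{equation}\label{str}
\left\{\begin{array}{l}
d\al^1=d\al^2=0,\\[3pt]
d\al^3=A\al^{\bar12}+B\al^{\bar22}+C\al^{1\bar1}+D\al^{1\bar2}+E\al^{12},
\end{array}\right.
\end{equation}
where the complex constants $A,B,C,D,E$ are not all zero and satisfy
\begin{equation}\label{quad}
|A|^2+|D|^2+|E|^2+2\Re(\bar BC)=0.
\end{equation}
\end{teo}

The words `not all zero' are implicit in \cite{FPS}. They serve only to exclude
the torus, whose invariant metrics are K\"ahler.

We first deal with the passage from \eqref{str} to \eqref{quad}. This is the
calculation of \cite[\S1]{FPS}, repeated for completeness.

\begin{lem}\label{easy}
Suppose that \eqref{str} holds with arbitrary constants, and let $\Om$ be the
fundamental form of any invariant Hermitian metric. Then $\pd\opd\Om=0$ if and
only if \eqref{quad} holds, and $d\Om=0$ if and only if $d\al^3=0$.
\end{lem}

\begin{proof}
Completing the square, we can write $\Om=\Om'+ix\,\beta\we\bar\beta$, where
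$x>0$, $\beta=\al^3+\lambda\al^1+\mu\al^2$, and $\Om'$ is a constant combination
of the closed forms $\al^{j\bar k}$ with $j,k\le2$. Hence
$d\Om=ix(d\al^3\we\bar\beta-\beta\we d\al^{\bar3})$, which vanishes only if
$d\al^3$ does. Let $\sigma$ be the $(1,1)$ component of $d\al^3$. The forms
$\opd\beta=\sigma$ and $\pd\beta=E\al^{12}$ are closed, so
\begin{equation}\label{ddbar}
\begin{aligned}
\pd\opd\Om&=ix\big(\sigma\we\bar\sigma-|E|^2\al^{12\bar1\bar2}\big)\\
&=ix\big(|A|^2+|D|^2+2\Re(\bar BC)+|E|^2\big)\al^{1\bar12\bar2}.
\end{aligned}
\end{equation}
This vanishes exactly when \eqref{quad} holds.
\end{proof}

It remains to prove that the existence of one invariant metric with
$\pd\opd\Om=0$ implies that of a basis satisfying \eqref{str}.

\section{Taking traces}

In this section, $\g$ is a nilpotent Lie algebra of any even dimension with a
complex structure $J$. Each $\ad_X$ is nilpotent, so $\ad_X$ and $(\ad_X)^2$ have
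zero trace. The same remains true after inserting $J$.

\begin{lem}\label{traces}
Let $X\in\g$. Then
\begin{itemize}
\item[\rm(i)] $\tr(J\ad_X|_\fb)=0$ for every $J$-invariant ideal $\fb$ of $\g$;
\item[\rm(ii)] $\tr\big((J\ad_X)^2\big)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $Z=X-iJX\in\g^{1,0}$. The nilpotent operator $\ad_Z$ preserves both
$\fb_c$ and $\fb^{1,0}=\fb_c\cap\g^{1,0}$. Since $J$ acts as a scalar on
$\fb^{1,0}$ and on $\fb_c/\fb^{1,0}$, the trace of $J\ad_Z$ on $\fb_c$ is zero.
Now take the real part.

(ii) With $S=\ad_X$ and $T=\ad_{JX}$, equation \eqref{int} reads $JSJ=TJ-JT-S$.
Multiply on the right by $S$ and take the trace. This gives
\[
\tr\big((JS)^2\big)=\tr\big(J(ST-TS)\big)-\tr(S^2)=\tr\big(J\ad_{[X,JX]}\big),
\]
which is zero by (i) with $\fb=\g$.
\end{proof}

These facts are known. For $\fb=\g$, part (i) expresses the closure of the
invariant $(n,0)$-form \cite{Sal,BDV}, and an identity of the type used in (ii)
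appears in \cite[\S2]{FG}.

Now fix a Hermitian metric, and consider the torsion 3-form
$c=-d\Om(J\cdot,J\cdot,J\cdot)=i(\opd-\pd)\Om$. It satisfies $dc=2i\pd\opd\Om$,
and the formula for $d$ on invariant forms gives
\begin{equation}\label{c}
c(U,V,W)=\ip{[JU,JV]}W+\ip{[JV,JW]}U+\ip{[JW,JU]}V.
\end{equation}

\begin{pro}\label{identity}
Let $(e_i)$ be an orthonormal basis of $\g$ with $e_{2k}=Je_{2k-1}$, and put
$\xi=\sum_i[e_i,Je_i]=2\sum_k[e_{2k-1},e_{2k}]$. Then
\begin{equation}\label{trace}
\sum_{i,j}dc(e_i,Je_i,e_j,Je_j)=4\sum_{i,j}\big|[e_i,e_j]\big|^2-2|\xi|^2.
\end{equation}
In particular, $\pd\opd\Om=0$ implies \eqref{key} when $\dim\g=6$.
\end{pro}

\begin{proof}
Set $P(X,Y)=c([X,Y],JX,JY)$ and $Q(X,Y)=c([X,JX],Y,JY)$. The six terms in the
formula for the differential of an invariant 3-form are
\[
\begin{aligned}
dc(X,JX,Y,JY)={}&P(X,Y)+P(X,JY)+P(JX,Y)+P(JX,JY)\\
&-Q(X,Y)-Q(Y,X).
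\end{aligned}
\]
Since $J$ permutes the $e_i$ up to sign and $P$ is even in each variable, the
left-hand side of \eqref{trace} equals $4\sum P(e_i,e_j)-2\sum Q(e_i,e_j)$. From
\eqref{c}, and with $U=[X,JX]$,
\[
\begin{aligned}
P(X,Y)&=\big|[X,Y]\big|^2-\ip{(J\ad_X)^2Y}Y-\ip{(J\ad_Y)^2X}X,\\
Q(X,Y)&=\ip{[X,JX]}{[Y,JY]}+\ip{\ad_{JU}Y}Y+\ip{\ad_{JU}JY}{JY}.
\end{aligned}
\]
Let $X$ and $Y$ run through the basis. The last two terms of $P$ add up to traces
that vanish by Lemma~\ref{traces}(ii), and those of $Q$ add up to traces of the
nilpotent operators $\ad_{JU}$. The first terms give \eqref{trace}.
\end{proof}

Equation \eqref{trace} is a Lie algebra counterpart of the formula that expresses
the trace of $dc$ on a Hermitian manifold in terms of the torsion and the Lee
form \cite{AI}.

\section{Reducing the commutator}

For a nilpotent Lie algebra $\g$ with a complex structure $J$, put
\[
\fa=\g^1+J\g^1.
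\]
This subspace is $J$-invariant, and is an ideal because it contains $\g^1$. The
next two lemmas involve no metric. Part (i) of the first is due to Salamon
\cite[\S1]{Sal}.

\begin{lem}\label{basic}
{\rm(i)} If $\g\ne0$ then $\fa\ne\g$.

{\rm(ii)} Every $J$-invariant ideal of real dimension 2 is central.
\end{lem}

\begin{proof}
(i) Let $k\ge0$ be the largest integer for which $\g=\g^k+J\g^k$. For
$X,Y\in\g^k$, the brackets $[X,Y]$, $[JX,Y]$, $[X,JY]$ lie in $\g^{k+1}$, so
$[JX,JY]\in\g^{k+1}+J\g^{k+1}$ by \eqref{int}. Hence
$\fa\subseteq\g^{k+1}+J\g^{k+1}\ne\g$.

(ii) Let $S$ be the restriction of some $\ad_X$ to the ideal. As $S$ is
nilpotent, there is a basis $Y,JY$ with $SY=0$ and $S(JY)=\lambda Y$. Then
$\lambda=\tr(JS)$, which is zero by Lemma~\ref{traces}(i).
\end{proof}

\begin{lem}\label{abelian}
If $\dim\fa=4$ then $\fa$ is abelian.
\end{lem}

\begin{proof}
Suppose not. Lemma~\ref{basic}, applied to the Lie algebra $\fa$, shows that
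$\fp=[\fa,\fa]+J[\fa,\fa]$ has dimension 2 and is central in $\fa$. The centre of
a non-abelian Lie algebra has codimension at least 2, so $\fp$ is the whole
centre of $\fa$, and is therefore an ideal of $\g$. Applying
Lemma~\ref{basic}(ii) to $\fa/\fp\subset\g/\fp$ and to $\fp\subset\g$ gives
\[
[\g,\fa]\subseteq\fp,\qquad[\g,\fp]=0.
\]
By the Jacobi identity, $[\g^1,\fa]=0$. Thus $\g^1$ lies in the centre $\fp$ of
$\fa$. But $\fp$ is $J$-invariant, so $\fa\subseteq\fp$, a contradiction.
\end{proof}

In dimension 6, this fact can also be read off from the normal forms of
\cite{Uga}. For abelian complex structures, it is proved by a related use of the
Jacobi identity in \cite[Proposition~3.1]{ABD}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\dim\g=6$, and suppose that some invariant Hermitian metric satisfies
$\pd\opd\Om=0$. By Lemma~\ref{basic}(i), $\fa$ has dimension 0, 2 or 4.

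Assume that $\dim\fa=4$, and choose the basis of Proposition~\ref{identity} so
that $e_3,\dots,e_6$ span $\fa$. Since $\fa$ is abelian, the right-hand side of
\eqref{key} is $|[e_1,e_2]|^2$. This is one of the terms on the left, so all the
others vanish. Then $\g^1$ is spanned by $[e_1,e_2]$ and $\dim\fa\le2$, contrary
to assumption.

It follows that $\g^1$ lies in a $J$-invariant subspace $\fp$ of dimension 2.
This is an ideal, and is central by Lemma~\ref{basic}(ii). Choose a basis
$(\al^j)$ of $(1,0)$-forms in which $\al^1$ and $\al^2$ annihilate $\fp$. These
two forms vanish on $\g^1$, so they are closed. Because $\fp$ is central,
$d\al^3$ belongs to $\bigwedge^2\langle\al^1,\al^2,\al^{\bar1},\al^{\bar2}\rangle$,
and it has no $\al^{\bar1\bar2}$ term by integrability. This is \eqref{str}.

By Lemma~\ref{easy}, if the metric is SKT then the constants satisfy
\eqref{quad} and are not all zero. Conversely, the same lemma shows that
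\eqref{str} with such constants makes every invariant Hermitian metric SKT.
\end{proof}

\begin{oss}
The left-hand side of \eqref{trace} vanishes if and only if
$\Om\we\pd\opd\Om=0$, so this weaker equation already implies \eqref{str}. Since
$\Om\we\al^{1\bar12\bar2}\ne0$, it then implies $\pd\opd\Om=0$ by \eqref{ddbar}.
We have therefore also reproved the result of Fino and Ugarte \cite[\S3]{FU} that
the two equations are equivalent for invariant Hermitian structures on
6-dimensional nilmanifolds. It was originally deduced from the normal forms.
\end{oss}

\section{The underlying real algebras}

The real classification follows from Theorem~\ref{main} by considering the wedge
product of exact 2-forms, as in \cite[\S3]{FPS}. In the statement, a symbol such
as $(0,0,0,0,12,34)$ lists the differentials of a real basis $(e^i)$ of $\g^*$.

\begin{cor}
The Lie algebras of the 6-dimensional nilmanifolds that carry an invariant SKT
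structure are precisely
\[
\begin{array}{ll}
(0,0,0,0,13+42,14+23),\quad&(0,0,0,0,12,14+23),\\[2pt]
(0,0,0,0,12,34),&(0,0,0,0,0,12).
\end{array}
\]
\end{cor}

\begin{proof}
Assume \eqref{str} and \eqref{quad}, and let $V$ be the space spanned by the real
and imaginary parts of $\al^1,\al^2$. The Lie algebra is determined by the
subspace $\Pi\subset\bigwedge^2V$ of forms $\tau_z=\Re(z\,d\al^3)$, $z\in\C$.
With $u=BC-AD$, equation \eqref{quad} gives
\[
\tau_z\we\tau_z=q(z)\,\al^{12\bar1\bar2},\qquad q(z)=|E|^2|z|^2+\Re(uz^2).
\]
Recall that a 2-form on a 4-dimensional space is decomposable when its square is
zero. If $q=0$ then $E=0$, and $\Pi$ is a non-zero null subspace of the space of
real $(1,1)$-forms. The wedge product is Lorentzian there, so
$\Pi=\langle e^{12}\rangle$ in a suitable basis.

If $q\ne0$, then either $E\ne0$ or $q$ is non-degenerate, and in both cases
$\dim\Pi=2$. When $q$ is definite, $\Pi$ is spanned by the real and imaginary
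parts of a decomposable form $\tau$ with $\tau\we\bar\tau\ne0$, which can be
written $(e^1+ie^2)\we(e^3+ie^4)$. When $q$ has rank 1, its radical is spanned by
a form $e^{12}$, and a second generator can be written $e^{14}+e^{23}$. When $q$
is indefinite, its null lines are spanned by forms $e^{12}$ and $e^{34}$.

The four algebras occur, in the order listed, for $A=D=0$, $C=1$ and
$(B,E)=(-\frac12,1)$, $(e^{2\pi i/3},1)$, $(i,0)$, $(0,0)$.
\end{proof}

\end{document}
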